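\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fox's inequalities for layered alternating braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A layered alternating braid is a positive word in two elements: the product of the odd Artin generators, and the inverse of the product of the even ones. Closures of these braids include the closed alternating $3$-braids and the weaving links. We prove Fox's trapezoidal conjecture and its refinement by Hirasawa and Murasugi for all layered alternating braids on six strands. On $n$ strands we prove a proportion of Fox's inequalities which is at least one half and tends to two thirds. We also show that Hoste's conjecture fails for closed alternating $5$-braids. Fox's conjecture itself is not settled here.
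\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alexander polynomial of a non-split alternating link has the form
\[ \Delta_L(t)\doteq\sum_{k=0}^d(-1)^k\alpha_kt^k,\qquad \alpha_k=\alpha_{d-k}>0, \]
by theorems of Crowell and Murasugi \cite{Cro,Mur58}. Fox \cite{Fox} conjectured that the sequence $(\alpha_k)$ is \emph{trapezoidal}: for some $k_0\le d/2$,
\[ \alpha_0<\dots<\alpha_{k_0}=\dots=\alpha_{d-k_0}>\dots>\alpha_d. \]
Hirasawa and Murasugi \cite{HM} conjectured further that the signature bounds the plateau, in the sense that $\lfloor(d-2k_0+1)/2\rfloor\le\lfloor(|\sigma(L)|+1)/2\rfloor$. Fox's conjecture is known for arborescent links \cite{Mur85}, in genus at most four \cite{Sto16}, for special alternating links \cite{HMV}, and for their diagrammatic Murasugi sums of length at most two \cite{AJK}. It is open in general (see \cite{CFHKT} for a survey). Sums of unbounded length have been treated recently in two families, the closed alternating $3$-braids \cite{Three} and the weaving links \cite{Sau,Weave}. In the first family the word is arbitrary and the number of strands is fixed, and in the second the reverse is true. In this paper we let both vary. Our results are partial: even in this family, we obtain the whole conjecture in only one new braid index.

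\subsection{Layered braids}
Fix $n\ge3$, and consider the braids on $n$ strands
\[ O=\sigma_1\sigma_3\sigma_5\cdots,\qquad E=\sigma_2\sigma_4\sigma_6\cdots. \]
Let $w$ be a word with $a\ge1$ letters $A$ and $b\ge1$ letters $B$. Substituting $O$ for $A$ and $E^{-1}$ for $B$ gives an alternating braid, whose closure we denote by $L_n(w)$. The links $L_3(w)$ are the connected closed alternating $3$-braids, and the links $L_n((AB)^m)$ are the weaving links. Set $\epsilon=1$ if $n$ is even and $\epsilon=0$ if $n$ is odd. The span of the Alexander polynomial of $L_n(w)$ is
\[ d=\Big\lfloor\frac{n-1}{2}\Big\rfloor(a+b-2)+\epsilon(a-1). \]

\begin{theorem}\label{main}
Let $D=\lfloor n/3\rfloor(a+b-2)+\epsilon(a-1)$. The coefficients of the Alexander polynomial of $L_n(w)$ satisfy
\[ \alpha_{k-1}\le\alpha_k\qquad\text{for }1\le k\le D/2. \]
If $n\ge6$, these inequalities are strict.
\end{theorem}

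\noindent
For fixed $w$ of length at least three, the ratio $D/d$ is at least $1/2$ and tends to $2/3$ as $n\to\infty$. For $n=3,4,6$ we have $D=d$.

\begin{corollary}\label{six}
For every word $w$, the link $L_6(w)$ satisfies the conjectures of Fox and of Hirasawa--Murasugi.
\end{corollary}

\subsection{A one-parameter family}
Theorem \ref{main} comes from a deformation of the Alexander polynomial of a $3$-braid. Write
\[ \delta=q-q^{-1},\qquad [r]=\frac{q^r-q^{-r}}{\delta},\qquad c_r=q^r+q^{-r}. \]
For a parameter $\kappa$, let $\M(w)$ be the matrix obtained from $w$ by substituting
\[ \A=\begin{pmatrix}q&\kappa\\0&q^{-1}\end{pmatrix},\qquad
   \B=\begin{pmatrix}q&0\\1&q^{-1}\end{pmatrix} \]
for the two letters. Put $e(w)=a-b$, and define
\[ P_\kappa(w)=\frac{\tr\M(w)-c_{e(w)}}{\kappa+\delta^2}. \]
We use this definition for all words, including those with $a=0$ or $b=0$. We will see that the Alexander polynomial of $L_n(w)$ is, apart from a factor $[a]^\epsilon$, the product of the $P_\kappa(w)$ over the values $\kappa=4\cos^2(\pi j/n)$ with $1\le j<n/2$.

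\begin{theorem}\label{cone}
For $\kappa\ge1$ and every word $w$, the difference $P_\kappa(w)-[a][b]$ is a linear combination of $[1],[2],[3],\dots$ with nonnegative coefficients.
\end{theorem}

\noindent
In particular, $P_\kappa(w)$ has unimodal coefficients. At $\kappa=1$ this recovers the unimodality in \cite{Three}, for which we claim no novelty. The traces $\tr\M(w)$ at $\kappa=1$ are the rank polynomials of circular fences, studied by Kantarc{\i} O\u{g}uz and Ravichandran \cite{OR}.

\begin{remark}
The product $[a][b]$ is the polynomial of the connected sum $T(2,a)\,\#\,T(2,-b)$. Comparing a Murasugi sum with the connected sum of its summands in this way is the strategy proposed in \cite{CFHKT}.
\end{remark}

\subsection{Zeros}
The factors with $\kappa<1$ escape Theorem \ref{cone}, but they say something about zeros. Hoste conjectured that every zero of the Alexander polynomial of an alternating knot has real part greater than $-1$. Hirasawa, Ishikawa and Suzuki \cite{HIS} disproved this with Montesinos knots. The conjecture also fails for closed alternating braids.

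\begin{theorem}\label{hoste}
Let $n\ge5$ be odd. For every sufficiently large odd $r$, the link $L_n(A^rB^rA^rB^r)$ is a knot whose Alexander polynomial has a zero with real part less than $-1$.
\end{theorem}

\subsection{Organization}
Section 2 recalls the Burau representation and derives the product formula. Section 3 collects what we need about unimodal polynomials. Section 4 establishes a local relation for $P_\kappa$ and proves the results above.

\section{Background I: The Burau representation}

\subsection{The polynomials $P_\kappa$}
Since $\M(w)$ enters only through its trace, $P_\kappa(w)$ depends only on the cyclic word $w$. It vanishes if $ab=0$.

\begin{lemma}\label{basic}
The function $P_\kappa(w)$ has the following properties.
\begin{enumerate}
\item It is a Laurent polynomial in $q$ whose coefficients are polynomials in $\kappa$ with nonnegative coefficients.
\item It is unchanged by $q\mapsto q^{-1}$, and by exchanging the letters $A$ and $B$.
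\item If $a,b\ge1$, its leading term is $q^{a+b-2}$, and all of its exponents are congruent to $a+b$ modulo $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the column vectors $v=(\kappa,-\delta)^T$ and $z=(0,1)^T$. Direct multiplication gives
\[ \A-qI=vz^T,\qquad \A v=q^{-1}v,\qquad \B v=qv+(\kappa+\delta^2)z. \]
Applying the letters of a word $u$ to $v$ one at a time, we obtain
\[ \M(u)v=q^{-e(u)}v+(\kappa+\delta^2)\sum_{u=u'Bu''}q^{-e(u'')}\M(u')z. \]
Now $\tr((\A-qI)\M(u))=z^T\M(u)v$ and $qc_e-c_{e+1}=\delta q^{-e}$. Hence
\[ P_\kappa(Au)=qP_\kappa(u)+\sum_{u=u'Bu''}q^{-e(u'')}\,z^T\M(u')z. \]
The entries of $\M(u')$ have nonnegative coefficients, so (1) follows by induction on $a$.

For (2), recall Fricke's theorem: the trace of a word in two matrices of determinant one is a universal polynomial in the traces of the two matrices and of their product. These traces are $[2]$, $[2]$ and $c_2+\kappa$, and the triple is invariant under both operations. So is $c_{e(w)}$.

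For (3), expand $\tr\M(w)$ as a sum of products of matrix entries. The only term of degree $a+b$ in $q$ is $q^{a+b}$. Each term uses an even number of off-diagonal entries, so its degree is congruent to $a+b$. Since $|e(w)|<a+b$, the claim follows on dividing by $q^2+(\kappa-2)+q^{-2}$.
\end{proof}

\subsection{The product formula}
In the reduced Burau representation $\rho$, the generator $\sigma_j$ acts on vectors $(u_1,\dots,u_{n-1})$ by replacing $u_j$ with $tu_{j-1}-tu_j+u_{j+1}$, where $u_0=u_n=0$. Burau's formula \cite[Theorem 3.11]{Bir} states that the closure of a braid $\beta$ satisfies
\begin{equation}\label{burau}
(1+t+\dots+t^{n-1})\,\Delta_{\widehat\beta}(t)\doteq\det(I-\rho(\beta)).
\end{equation}
We split $\rho$ into invariant planes, as one does classically for a bipartite Coxeter element. For weaving links, a factorization of the Alexander polynomial is also the starting point of \cite{Weave}.

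\begin{lemma}\label{product}
Let $\kappa_j=4\cos^2(\pi j/n)$. Up to sign and a power of $q$,
\[ \Delta_{L_n(w)}(-q^2)=[a]^\epsilon\prod_{1\le j<n/2}P_{\kappa_j}(w). \]
\end{lemma}

\begin{proof}
Put $t=-q^2$ and $u_j=(\ii q)^jv_j$, where $\ii^2=-1$. Then $\sigma_j$ replaces $v_j$ with $q^2v_j+\ii q(v_{j-1}+v_{j+1})$. Let $v'$ and $v''$ collect the odd and the even coordinates, and write the adjacency matrix of the path on $n-1$ vertices in the corresponding block form $\left(\begin{smallmatrix}0&C\\C^T&0\end{smallmatrix}\right)$. We have
\begin{align*}
\rho(O)(v',v'')&=(q^2v'+\ii qCv'',\ v''),\\
\rho(E)^{-1}(v',v'')&=(v',\ q^{-2}v''-\ii q^{-1}C^Tv').
\end{align*}
The positive eigenvalues of the path are $s_j=2\cos(\pi j/n)$ for $1\le j<n/2$. The singular value decomposition of $C$ therefore gives a basis consisting of pairs $x_j,y_j$ with $Cy_j=s_jx_j$ and $C^Tx_j=s_jy_j$, together with one vector $x_0\in\ker C^T$ when $n$ is even.

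The span of $x_j$ and $y_j$ is invariant. In its basis $(x_j,-\ii s_jy_j)$, the maps $\rho(O)$ and $\rho(E)^{-1}$ have matrices $q\A$ and $q^{-1}\B$ with $\kappa=\kappa_j$. Writing $e=e(w)$, this plane contributes
\[ \det(I-q^e\M(w))=-q^e(\kappa_j+\delta^2)P_{\kappa_j}(w) \]
to the right side of \eqref{burau}. On $x_0$ the two maps act by $q^2$ and $1$, which contributes $1-q^{2a}$.

On the left side, $1+t+\dots+t^{n-1}$ is the product of the factors
\[ t^2-2\cos(2\pi j/n)\,t+1=q^2(\kappa_j+\delta^2),\qquad 1\le j<n/2, \]
and, when $n$ is even, of $1+t=1-q^2$. Dividing gives the formula.
\end{proof}

By Lemma \ref{basic}, the product has nonnegative coefficients and leading term $q^d$. It is therefore equal to $\sum_k\alpha_kq^{2k-d}$.

\section{Background II: Unimodal polynomials}

We recall the standard dictionary between symmetric unimodal sequences and characters of $SL_2$ (see \cite{Sta}). Write $F\succeq G$ if $F-G$ is a nonnegative real combination of $[1],[2],\dots$. The Clebsch--Gordan rule
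\begin{equation}\label{cg}
[r][s]=[\,|r-s|+1]+[\,|r-s|+3]+\dots+[r+s-1],\qquad r,s\ge1,
\end{equation}
shows that inequalities $F\succeq G\succeq0$ may be multiplied together.

Suppose that $F=\sum_{k=0}^Nf_kq^{2k-N}$ is symmetric, and put $f_{-1}=0$. Then
\begin{equation}\label{diff}
F=\sum_{0\le k\le N/2}(f_k-f_{k-1})\,[N+1-2k].
\end{equation}
Thus $F\succeq0$ exactly when $0\le f_0\le f_1\le\dots\le f_{\lfloor N/2\rfloor}$. We call $F$ \emph{full of degree $N$} if every coefficient in \eqref{diff} is positive.

\begin{lemma}\label{full}
A product $[r_1]\cdots[r_m]$ of positive quantum integers is full if the largest $r_i$ occurs at least twice.
\end{lemma}

\begin{proof}
By \eqref{cg}, the square $[r]^2$ is full of degree $2r-2$. It is enough to show that if $F$ is full of degree $N\ge s-1$, then $F[s]$ is full of degree $N+s-1$. Let $1\le j\le N+s$ with $j\equiv N+s\pmod2$, and put $i=|j-s|+1$. Then $i\le N+1$ and $i\equiv N+1\pmod2$, so $[i]$ occurs in $F$. By \eqref{cg}, $[j]$ occurs in $[i][s]$.
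\end{proof}

\section{A local relation and its consequences}

\subsection{Removing a run}
The following identity trades a run of $B$'s for a longer run of $A$'s, at the cost of terms involving shorter words.

\begin{lemma}\label{local}
For every word $u$ and every $r\ge1$,
\[ P_\kappa(uAB^rA)=P_\kappa(uA^{r+2})+[r]\Big(P_\kappa(uB)+(\kappa-1)P_\kappa(uA)+c_{e(u)+1}\Big). \]
\end{lemma}

\begin{proof}
The Cayley--Hamilton theorem gives $\A^r=[r]\A-[r-1]I$, the same formula for $\B$, and
\[ \B^{-1}=[2]I-\B,\qquad \A\B+\B^{-1}\A^{-1}=([3]+\kappa-1)I. \]
Multiplying the last equation by $\A$ on the right, we find
\[ \A\B\A=([3]+\kappa-1)\A-[2]I+\B=\A^3+\B+(\kappa-1)\A. \]
Since $\A\B^r\A=[r]\A\B\A-[r-1]\A^2$ and $[r]\A^3-[r-1]\A^2=\A^{r+2}$, it follows that
\[ \A\B^r\A=\A^{r+2}+[r]\big(\B+(\kappa-1)\A\big). \]

Now let $f=e(u)$, and consider the expression
\[ (\kappa+\delta^2)\Big(P_\kappa(uAB^rA)-P_\kappa(uA^{r+2})-[r]P_\kappa(uB)-(\kappa-1)[r]P_\kappa(uA)\Big). \]
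The traces cancel by the matrix identity, leaving
\[ c_{f+2+r}-c_{f+2-r}+[r]c_{f-1}+(\kappa-1)[r]c_{f+1}. \]
We have $c_{m+r}-c_{m-r}=[r](c_{m+1}-c_{m-1})$ for every $m$. The expression is therefore
\[ [r]\big(c_{f+3}+(\kappa-2)c_{f+1}+c_{f-1}\big)=[r]\,c_{f+1}\,(\kappa+\delta^2), \]
which proves the lemma.
\end{proof}

\subsection{Positivity}
When $\kappa\ge1$, the only term of Lemma \ref{local} that can spoil an induction is $c_{e(u)+1}$. It is absorbed by the lower bound $[a][b]$, provided that the run removed belongs to the less frequent letter.

\begin{proof}[Proof of Theorem \ref{cone}]
We show that $P_\kappa(w)\succeq[a][b]$ by induction on the length of $w$ and, for a fixed length, on the number of maximal runs in the cyclic word. Both sides vanish if $ab=0$. By Lemma \ref{basic}(2) we may assume $a\ge b\ge1$, since exchanging the letters preserves the length and the number of runs. If $a=1$, then $P_\kappa(w)=P_\kappa(AB)=1$, as required.

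Suppose $a\ge2$, and choose a maximal cyclic run $B^r$. The letters on its two sides are distinct occurrences of $A$, so after a rotation $w=uAB^rA$. The word $u$ has $a-2$ letters $A$ and $b-r$ letters $B$, and
\[ f=e(u)=a-b+r-2\ge-1. \]
The words $uA$ and $uB$ are shorter than $w$, while $uA^{r+2}$ has the same length and fewer runs. By induction,
\[ P_\kappa(uA^{r+2})\succeq[a+r][b-r],\quad P_\kappa(uA)\succeq0,\quad P_\kappa(uB)\succeq[a-2][b-r+1]. \]
We claim that
\begin{equation}\label{absorb}
P_\kappa(uB)+c_{f+1}\succeq[f+2].
\end{equation}
If $f=-1$, then $c_{f+1}=2[1]$, and if $f=0$, then $c_{f+1}=[2]$. In both cases \eqref{absorb} is immediate. If $f\ge1$, then $c_{f+1}=[f+2]-[f]$. Here $a-2\ge b-r+1\ge1$, and by \eqref{cg} the smallest summand of $[a-2][b-r+1]$ is $[f]$. This proves the claim.

Lemma \ref{local}, together with $\kappa\ge1$ and \eqref{absorb}, now gives
\[ P_\kappa(w)\succeq[a+r][b-r]+[r][a-b+r]. \]
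The right side equals $[a][b]$, because multiplying it by $\delta^2$ gives
\[ (c_{a+b}-c_{a-b+2r})+(c_{a-b+2r}-c_{a-b})=\delta^2[a][b].\qedhere \]
\end{proof}

\subsection{Fox's inequalities}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\kappa_j\ge1$ exactly when $j\le p=\lfloor n/3\rfloor$. Split the product in Lemma \ref{product} as $UW$, where
\[ U=[a]^\epsilon\prod_{j\le p}P_{\kappa_j}(w),\qquad W=\prod_{p<j<n/2}P_{\kappa_j}(w). \]
By Lemma \ref{basic},
\[ U=\sum_k U_kq^{2k-D},\qquad W=\sum_k W_kq^{2k-(d-D)}, \]
with $W_k\ge0$ and $W_0=1$. Coefficients with negative index are zero. Theorem \ref{cone} gives
\[ U\succeq[a]^{p+\epsilon}[b]^p\succeq0, \]
so $U_k-U_{k-1}\ge0$ for every integer $k\le D/2$. For $1\le k\le D/2$ we conclude that
\[ \alpha_k-\alpha_{k-1}=\sum_{j\ge0}W_j\,(U_{k-j}-U_{k-j-1})\ \ge\ U_k-U_{k-1}\ \ge\ 0. \]

If $n\ge6$, then $p\ge2$, and Lemma \ref{full} shows that $[a]^{p+\epsilon}[b]^p$ is full of degree $D$. Hence so is $U$, and $U_k-U_{k-1}>0$ for $1\le k\le D/2$.
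\end{proof}

\begin{proof}[Proof of Corollary \ref{six}]
For $n=6$ we have $D=d$. By Theorem \ref{main} and symmetry, the sequence $(\alpha_k)$ is trapezoidal with $k_0=\lfloor d/2\rfloor$. If $d$ is even, the left side of the Hirasawa--Murasugi inequality is zero.

If $d$ is odd, the left side is one. In that case the surface given by Seifert's algorithm has odd first Betti number, namely $(3a+2b)-6+1=d$. Its symmetrized Seifert form is nondegenerate, since its determinant is $\pm\sum_k\alpha_k\neq0$. The signature is therefore odd, and the right side is at least one.
\end{proof}

\begin{remark}
The remaining inequalities $\alpha_{k-1}\le\alpha_k$, for all $n$, would follow from $P_\kappa(w)\succeq0$ for $0<\kappa<1$. We have not proved this. It cannot be proved one power of $\kappa$ at a time: we have $P_\kappa((AB)^4)=(c_2+\kappa)^2(c_2+\kappa+2)$, and its $\kappa^2$ coefficient $3q^2+2+3q^{-2}$ is not unimodal.
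\end{remark}

\subsection{Hoste's conjecture}

\begin{proof}[Proof of Theorem \ref{hoste}]
Let $w=A^rB^rA^rB^r$ with $r$ odd. The permutations underlying $O$ and $E$ are involutions whose product is an $n$-cycle. The permutation of the braid is the square of this cycle. It is again an $n$-cycle because $n$ is odd, so $L_n(w)$ is a knot.

The matrix $\A^r\B^r$ has trace $\tau=c_{2r}+\kappa[r]^2$, and $\tr\M(w)=\tau^2-2$. Since $\tau-2=(\kappa+\delta^2)[r]^2$ and $\tau+2=c_r^2+\kappa[r]^2$, we get
\[ P_\kappa(w)=[r]^2\big(c_r^2+\kappa[r]^2\big). \]
Take $j=(n-1)/2$ in Lemma \ref{product}. Then $\kappa_j=s^2$, where
\[ s=2\sin\frac{\pi}{2n}\le\frac{\sqrt5-1}{2}<\frac2\pi. \]
It suffices to find a zero $q$ of $c_r^2+s^2[r]^2$ with $\operatorname{Re}q^2>1$.

Put $h=1/r$ and $q=\exp(h(\ii\pi+\eta))$, with $\eta$ small. Then $c_r=-2\cosh\eta$ and $[r]=-\sinh\eta/\sinh(h(\ii\pi+\eta))$. So $q$ is a zero whenever
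\[ \Phi(\eta,h)=\tanh\eta+\frac{2\ii}{s}\sinh\big(h(\ii\pi+\eta)\big)=0. \]
At the origin, $\Phi=0$, $\partial_\eta\Phi=1$ and $\partial_h\Phi=-2\pi/s$. The implicit function theorem gives a solution $\eta=2\pi h/s+O(h^2)$. For this solution,
\[ \operatorname{Re}q^2=\operatorname{Re}\exp\Big(2\pi\ii h+\frac{4\pi}{s}h^2+O(h^3)\Big)
=1+2\pi\Big(\frac2s-\pi\Big)h^2+O(h^3). \]
Since $s<2/\pi$, this exceeds $1$ for large $r$. Thus $t=-q^2$ is a zero of the Alexander polynomial with real part less than $-1$.
\end{proof}

\end{document}
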